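\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\Trop}{\mathbb T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cV}{\mathcal V}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\title{Ghost monomials and the radical of a polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

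\begin{abstract}
The ghost terms of a supertropical product mark the places where cancellation might occur over a field. We show that in characteristic $0$ the cancellation that does occur is controlled by the radical. If a polynomial $f$ in $n$ indeterminates divides a power of $g$, then
$$\supp(f)+n\Delta(g)=\Delta(f)+n\Delta(g),$$
where $\Delta$ denotes the Newton polytope. Nothing is assumed about coefficients or singularities. The constant $n$ is optimal, and drops to $1$ for products of binomials. In particular, the holes in the support of $h^N$ have size bounded independently of $N$.

Over a valued field of residue characteristic $0$, the tropicalization of $f$ is therefore full up to a factor depending only on $g$. Over $\C$, the coefficients of $h^N$ near any rational direction grow at an exact exponential rate, given by a topological minimax. We also obtain an $abc$ theorem for supports.
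\end{abstract}

\maketitle

\section{Introduction}

A combinatorial model of an algebraic object is useful to the extent that we know what it forgets. In tropical geometry the loss comes from ties: when two terms have the same valuation, the valuation of their sum is undetermined. The supertropical algebra of Izhakian and Rowen \cite{IR} records each tie by a \textbf{ghost}, and leaves open what becomes of it over the original field. In this paper we ask how many ghosts can vanish together. Let us first recall the two extreme possibilities.

For a Laurent polynomial $f=\sum f_\alpha x^\alpha$ in $n$ indeterminates, write $\supp(f)$ for its set of exponents and $\Delta(f)$ for their convex hull, the \textbf{Newton polytope}. Supertropical polynomials, viewed as functions, satisfy the Frobenius identity $(\sum f_i)^N=\sum f_i^N$ for every $N$ \cite{IR}. So a power can be represented by very few monomials. It can also be represented by its \textbf{full closure}, in which every lattice point of the Newton polytope carries a monomial. A classical power $h^N$ lies somewhere in between.

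In characteristic $p$ the first extreme occurs. When $h$ has positive coefficients nothing cancels, and the Shapley--Folkman lemma \cite{Starr} places $h^N$ near the second extreme:
\begin{equation}\label{eq:SF}
\supp(h^N)+n\Delta(h)=(N+n)\Delta(h).
\end{equation}
For other coefficients in characteristic $0$, ghosts certainly can vanish. For instance, $(1+x-\frac12x^2)^2$ has no term in $x^2$, and powers of the Vandermonde determinant omit lattice points of their Newton polytopes \cite{LW}.

In one indeterminate the situation is easy to understand. Let $g=\rad(f)$ be the squarefree part of $f$. Then $f$ solves an equation $xgf'=uf$ with $\deg u\le\deg g$. If two consecutive exponents of $f$ differed by more than $\deg g$, the part of $f$ below the gap would solve the same first-order equation, which is impossible. This is close in spirit to Haj\'os' lemma \cite{Haj}, which bounds the multiplicity of a nonzero root by the number of terms. In several indeterminates a hole no longer separates the support, and the argument breaks down. The basic general result there is the following.

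\begin{thm}[Duistermaat and van der Kallen, \cite{DvdK}]
If $h$ is a complex Laurent polynomial with $0\in\Delta(h)$, then some positive power of $h$ has a nonzero constant term.
\end{thm}

\noindent It follows that every rational direction is met by the support of some power; cf.\ the density theorem of \cite{EWZ}. This gives no information about a prescribed power. Sturmfels \cite[\S2.5]{Stu} asked for an effective version; see also \cite{ErSV}.

Our main result (Theorem~\ref{main}) is that the one-variable phenomenon persists in every dimension. In characteristic $0$, whenever $f$ divides a power of $g$,
\begin{equation}\label{eq:main}
\supp(f)+n\Delta(g)=\Delta(f)+n\Delta(g).
\end{equation}
Thus \eqref{eq:SF} holds for \emph{every} $h$ and \emph{every} $N$, with the same optimal constant as if there were no cancellation. Among the consequences are a bound on the radical in terms of the number of monomials (Corollary~\ref{terms}), and a Brian\c con--Skoda theorem for the terms of a single power (Corollary~\ref{skoda}). Products of binomials, which play a central role in the factorization theory of \cite{IR}, behave even better: for them $n$ may be replaced by $1$ (Theorem~\ref{binom}).

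Next we bring in the sizes of the coefficients. Over a non-Archimedean field of residue characteristic $0$, the tropicalization of $f$ becomes full after multiplication by the full closure of the tropicalization of $g^n$ (Theorem~\ref{trop}). So although the tropical function of $f$ cannot distinguish $(1+x)^N$ from $1+x^N$, its quasi-essential monomials do detect a small radical. Over $\C$, we show that the largest coefficient of $h^N$ in a window of fixed size has a positive exponential growth rate, and we identify this rate (Theorem~\ref{arch}). The minimax formula we obtain is the guiding principle of the saddle point method \cite{PWM}, where the lower bound is usually extracted from a local analysis of critical points. Here no such analysis is needed. Finally, polynomials with small radicals cannot cancel one another on any large region (Theorem~\ref{abc}).

The proof compares two complexes of differential forms. One lives on a toric variety, where its cohomology is spanned by monomials. The other lives on a resolution of the hypersurface $g=0$, where it is topological. The tools are classical. Logarithmic complexes are used in this way by Esnault and Viehweg \cite{EV}, and Deligne and Dimca \cite{DD} compare them with the order of poles along an arbitrary hypersurface. For nondegenerate $g$, the role of the monomials of $n\Delta(g)$ is familiar from \cite{AS,Bat}. Algebraic de Rham cohomology was applied to the vanishing of integrals in the theory of lacunas \cite{ABG}, and resolution of singularities appears already in \cite{DvdK}.

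We should point out the limits of the method. It finds a nonzero coefficient within a window, but does not say which one, so it does not settle Sturmfels' question on constant terms. Also, \eqref{eq:main} has real content only when $f$ has multiple factors.

\section{Supports and radicals}

Throughout, ``polynomial'' means a Laurent polynomial in $x_1,\dots,x_n$ over a field $\K$. The polynomials $f,g,h$ are nonzero. We write $\theta_i=x_i\,\partial/\partial x_i$, and use freely that $\Delta(fg)=\Delta(f)+\Delta(g)$. The notation $g\in\sqrt{(f)}$ means that $f$ divides a power of $g$. By the Nullstellensatz, this says that $g$ vanishes at all zeros of $f$ in the torus over the algebraic closure of $\K$.

\begin{defn}
For a real number $c\ge0$, we say that $g$ \textbf{fills $f$ at level $c$} if
$$\supp(f)+c\Delta(g)=\Delta(f)+c\Delta(g).$$
In other words, every real translate of $-c\Delta(g)$ that meets $\Delta(f)$ contains an exponent of $f$.
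\end{defn}

\begin{rem}\label{reduce} $ $
\begin{enumerate}
\item[(i)] Filling at level $c$ implies filling at each level $c'\ge c$, as one sees by adding $(c'-c)\Delta(g)$ to both sides.
\item[(ii)] Suppose $c$ is a positive integer. The set $\supp(f)+c\Delta(g)$ is closed, so it is enough to show that it contains each rational point $\beta$ of $\Delta(fg^c)$. Take $m$ with $m\beta\in\Z^n$, substitute $x_i^m$ for $x_i$, and multiply $f$ by $x^{-m\beta}$. This moves $\beta$ to $0$ and preserves the condition $g\in\sqrt{(f)}$. Thus, what one has to prove is
\begin{equation}\label{eq:origin}
0\in\Delta(fg^c)\quad\Longrightarrow\quad f_{-\gamma}\ne0\ \text{ for some }\gamma\in c\Delta(g).
\end{equation}
\end{enumerate}
\end{rem}

\begin{lem}\label{logder}
If $g\in\sqrt{(f)}$, then $g\,\theta_i f/f$ is a polynomial with support in $\Delta(g)$.
\end{lem}
\begin{proof}
Write $f=bx^a\prod g_j^{m_j}$, where $b\in\K^\times$ and the $g_j$ are irreducible factors of $g$. Then $g\,\theta_if/f=a_ig+\sum m_j(g/g_j)\theta_ig_j$, and $(g/g_j)\theta_ig_j$ has support in $\Delta(g/g_j)+\Delta(g_j)=\Delta(g)$.
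\end{proof}

The following examples show the most that one can hope for.

\begin{example}\label{sharp}
Let $g=1+x_1+\dots+x_n$ and $f=g^N$, with $N\ge1$.
\begin{enumerate}
\item[(i)] No level $c<n$ works. By Remark~\ref{reduce}(i) we may assume that $c\ge n-1$. Take $t$ with $c/n<t<1$. The point $\beta=(t,\dots,t)$ lies in $(N+c)\Delta(g)$. If $\beta\in\alpha+c\Delta(g)$ with $\alpha\in\supp(f)$, then $\alpha=0$ and $nt\le c$, a contradiction.
\item[(ii)] In characteristic $p$ no level works for all $N$, since $f$ has only $n+1$ terms when $N$ is a power of $p$.
\item[(iii)] The hypothesis $g\in\sqrt{(f)}$ cannot be replaced by a condition on Newton polytopes, since $1+x_1^N+\dots+x_n^N$ has the same Newton polytope as $f$.
\end{enumerate}
\end{example}

\section{Logarithmic forms}\label{sec:forms}

In this section $\K=\C$ and $n\ge1$, and we fix a polynomial $g$. Sheaves are taken in the analytic topology.

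\subsection{Constant terms}

Let $T=(\C^\times)^n$, and put
$$\Omega=\frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_n}{x_n},\qquad
\tau=\phi(\log|x_1|,\dots,\log|x_n|)\;d\log|x_1|\wedge\dots\wedge d\log|x_n|,$$
where $\phi$ is a smooth complex function of compact support, scaled so that $\int_T\Omega\wedge\tau=1$. The form $\tau$ is closed and has compact support in $T$. Integrating first over the arguments of the $x_i$, we get
\begin{equation}\label{eq:CT}
\int_T u\,\Omega\wedge\tau=u_0
\end{equation}
for every polynomial $u$.

\subsection{Two compactifications}

Let $X\supset T$ be a smooth projective toric variety such that the support function of $\Delta(g)$ is linear on each cone of its fan, and let $B=X\setminus T$. The polytope $\Delta(g)$ defines a globally generated line bundle on $X$. The polynomial $g$ is a section of this bundle, and we write $Z$ for its divisor of zeros. We need the following standard facts \cite[\S\S3.4, 3.5, 4.3]{Ful}. The bundle $\Omega^1_X(\log B)$ is trivial, with basis $dx_i/x_i$, so $K_X=-B$. For each $j\ge0$,
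\begin{equation}\label{eq:toric}
\begin{aligned}
H^0(X,\cO(jZ))&=\{u/g^j:\ \supp(u)\subseteq j\Delta(g)\},\\
H^q(X,\cO(jZ))&=0\qquad(q>0).
\end{aligned}
\end{equation}

The divisor $Z$ may be badly singular. By Hironaka's theorem there is a birational morphism $\pi:Y\to X$, with $Y$ smooth and projective, which is an isomorphism over $U=X\setminus(B\cup Z)$, and for which $D=Y\setminus U$ is a divisor with simple normal crossings.

\begin{defn}
Let $\cA^{0,q}$ be the sheaf of $C^\infty$ forms of type $(0,q)$. A \textbf{logarithmic form} on $Y$ is a section of
$$\cA^\bullet(\log D)=\bigoplus_{p,q}\Omega_Y^p(\log D)\otimes_{\cO_Y}\cA^{0,q}.$$
For a union $E$ of components of $D$, we define $\cA^\bullet(\log D)(-E)$ in the same way from $\Omega^p_Y(\log D)(-E)$.
\end{defn}

\begin{rem}\label{smooth} $ $
\begin{enumerate}
\item[(i)] These are complexes of fine sheaves under $d$. By the Dolbeault lemma, they are quasi-isomorphic to their holomorphic counterparts.
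\item[(ii)] The sections of $\cA^\bullet(\log D)(-D)$ are $C^\infty$ forms on $Y$, and they constitute an ideal in $\cA^\bullet(\log D)$.
\item[(iii)] If a rational function $F$ is invertible on $U$, then $dF/F$ is a holomorphic logarithmic form on $Y$. This applies to the $x_i$, so $\Omega$ is a logarithmic form.
\end{enumerate}
\end{rem}

\subsection{Test forms}

For the rest of this section, $F$ is a polynomial having the same zeros in $T$ as $g$. Let $D_+$ be the union of the components of $D$ along which $F$ vanishes. Then $F^{-1}$ is holomorphic on $Y\setminus D_+$, and
\begin{equation}\label{eq:Dplus}
D\cap\pi^{-1}(T)=D_+\cap\pi^{-1}(T).
\end{equation}

\begin{defn}
A \textbf{test form} for $F$ is a closed logarithmic $n$-form $\omega$ on $Y$ which vanishes in a neighborhood of $D_+$ and satisfies $\int_U\omega\wedge\tau=1$.
\end{defn}

The next lemma is where the convexity of the Newton polytope enters.

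\begin{lem}\label{nopole}
If $0\in\Delta(F)$, then $\Omega$ is a section of $\Omega^n_Y(\log D)(-D_+)$.
\end{lem}
\begin{proof}
Suppose $\Omega$ has a pole along a component $E$ of $D$. At the generic point of $E$, the forms $dx_i/x_i$ then are a basis of $\Omega^1_Y(\log D)$. The dual basis $\theta_1,\dots,\theta_n$ consists of regular vector fields tangent to $E$, so $\ord_E(\theta_iv)\ge\ord_E(v)$ for every rational function $v$.

Each monomial $x^\alpha$ of $F$ is obtained from $F$ by applying a suitable polynomial in the $\theta_i$. Hence $\ord_E(x^\alpha)\ge\ord_E(F)$ for all $\alpha\in\supp(F)$. The left side is linear in $\alpha$, and $0$ is a convex combination of these $\alpha$. Thus $\ord_E(F)\le0$, and $E$ is not a component of $D_+$.
\end{proof}

\begin{lem}\label{exact}
The complex $\Omega_Y^\bullet(\log D)(-D_+)$ is exact at each point of $D_+$.
\end{lem}
\begin{proof}
Take local coordinates $z_1,\dots,z_n$ in which $D$ is a union of coordinate hyperplanes and $\{z_1=0\}\subseteq D_+$. Contraction $\iota$ with $z_1\,\partial/\partial z_1$ preserves the complex. Write a germ in the basis formed from $dz_i/z_i$ (for the hyperplanes in $D$) and the remaining $dz_i$. Its coefficients are divisible by $z_1$, and the Lie derivative $d\iota+\iota d$ multiplies the coefficient of $z_1^k$ by $k$. Since $k\ge1$, this null-homotopic operator is invertible, so the cohomology of the stalk is zero.
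\end{proof}

\begin{prop}\label{test}
If $0\in\Delta(F)$, then $F$ has a test form.
\end{prop}
\begin{proof}
By Lemma~\ref{exact} and Remark~\ref{smooth}(i), the sheaf-theoretic restriction of $\cA^\bullet(\log D)(-D_+)$ to the compact set $D_+$ is a bounded exact complex of soft sheaves. Its complex of global sections is therefore exact. These sections are the germs of sections along $D_+$.

By Lemma~\ref{nopole}, we thus have $\Omega=d\xi$ in a neighborhood of $D_+$, for some section $\xi$ of $\cA^{n-1}(\log D)(-D_+)$. Take a smooth function $\chi$ supported in this neighborhood and equal to $1$ near $D_+$, and put $\omega=\Omega-d(\chi\xi)$. This form is closed and logarithmic, and vanishes near $D_+$. By \eqref{eq:Dplus} and Remark~\ref{smooth}(ii), $\chi\xi$ is $C^\infty$ on $\pi^{-1}(T)$, where $\pi^*\tau$ is closed and has compact support. Stokes' theorem gives $\int\omega\wedge\tau=\int\Omega\wedge\tau=1$.
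\end{proof}

\section{The filling theorem}

We are ready for the main result.

\begin{thm}\label{main}
Suppose $\K$ has characteristic $0$, and $g\in\sqrt{(f)}$. Then $g$ fills $f$ at level $\dim\Delta(g)$. In particular,
$$\supp(f)+n\Delta(g)=\Delta(f)+n\Delta(g).$$
\end{thm}

We deduce it from an inequality, which is needed again in \S\ref{sec:arch}. Keep the notation of \S\ref{sec:forms}, and fix the distinct irreducible factors $g_1,\dots,g_k$ of $g$. If $g\in\sqrt{(f)}$, then $F=fg^n$ has the same zeros in $T$ as $g$, and can be written as
\begin{equation}\label{eq:F}
F=b\,x^a g_1^{m_1}\cdots g_k^{m_k},\qquad b\in\C^\times.
\end{equation}
Put $e(F)=1+\sum|a_i|+\sum m_j$.

\begin{prop}\label{key}
For each logarithmic $n$-form $\omega$ there is a constant $C$ with the following property. Whenever $g\in\sqrt{(f)}$ and $\omega$ is a test form for $F=fg^n$,
$$1\le C\,e(F)^n\cdot\sup_{\supp\omega}|F|^{-1}\cdot\max_{\gamma\in n\Delta(g)\cap\Z^n}|f_{-\gamma}|.$$
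\end{prop}

\subsection{Proof of Proposition~\ref{key}}

The argument has four steps.

\begin{itemize}
\item[Step 1.] View $F\tau$ as a cocycle in a complex of forms on $X$, whose cohomology is detected by the coefficients $f_{-\gamma}$.
\item[Step 2.] Build from these coefficients a second cocycle $\sigma$, of controlled size.
\item[Step 3.] Show that $F\tau-\sigma$ is a coboundary.
\item[Step 4.] Pair with $F^{-1}\omega$, and apply Stokes' theorem on $Y$.
\end{itemize}

\subsubsection*{Step 1 of the proof}
For $0\le r\le n$, let
$$\cV^r=\Omega^r_X(\log B)\bigl(-B-(n-r)Z\bigr)\ \subseteq\ \Omega^r_X,$$
and let $A^{r,q}$ be the space of global $C^\infty$ forms of type $(0,q)$ with values in the vector bundle $\cV^r$. We regard its elements as $(r,q)$-forms on $X$. These spaces do not depend on $f$.

Differentiation preserves $\Omega_X^\bullet(\log B)(-B)$ and lowers the power of a local equation of $Z$ by at most one. Hence $\partial$ maps $A^{r,q}$ to $A^{r+1,q}$. By Lemma~\ref{logder} and \eqref{eq:toric}, the forms $dx_i/x_i$ and $dg_j/g_j$ are sections of $\Omega^1_X(\log B)(Z)$, so wedging with any of them also maps $A^{r,q}$ to $A^{r+1,q}$. Thus
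$$\nabla=F\circ d\circ F^{-1}=\nabla'+\db,\qquad
\nabla'=\partial-\Bigl(\sum a_i\frac{dx_i}{x_i}+\sum m_j\frac{dg_j}{g_j}\Bigr)\wedge,$$
makes $A^{\bullet,\bullet}$ a double complex: $\nabla'^2=0$ and $\nabla'\db=-\db\nabla'$.

Let $\tau_r$ be the component of $F\tau$ of type $(r,n-r)$. It has compact support in $T$, and $F/g^{n-r}=fg^r$ is holomorphic on $T$. So $\tau_r\in A^{r,n-r}$. Moreover $\nabla(F\tau)=F\,d\tau=0$.

The bundle $\cV^r$ is a direct sum of copies of $\cO(K_X-(n-r)Z)$. By Serre duality and \eqref{eq:toric},
\begin{equation}\label{eq:vanish}
H^q(X,\cV^r)=0\qquad\text{for } q<n.
\end{equation}
Likewise, a form $\psi\in A^{0,n}$ is $\db$-exact precisely when the numbers
$$\langle\psi,\gamma\rangle=\int_X g^{-n}x^\gamma\,\Omega\wedge\psi,\qquad \gamma\in n\Delta(g)\cap\Z^n,$$
all vanish, and these numbers can be prescribed arbitrarily. By \eqref{eq:CT},
$$\langle\tau_0,\gamma\rangle=\int_T fx^\gamma\,\Omega\wedge\tau=f_{-\gamma}.$$

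\subsubsection*{Step 2 of the proof}
We make two choices, independently of $f$. First, take $\varepsilon_\gamma\in A^{0,n}$ with $\langle\varepsilon_\gamma,\gamma'\rangle=\delta_{\gamma\gamma'}$. Second, take linear maps $G:A^{r,q}\to A^{r,q-1}$, for $q\ge1$, such that $\db G\psi=\psi$ whenever $\psi$ is $\db$-exact. Define $\sigma_r\in A^{r,n-r}$ by
$$\sigma_0=\sum_\gamma f_{-\gamma}\,\varepsilon_\gamma,\qquad \sigma_{r+1}=-G\nabla'\sigma_r\quad(0\le r<n).$$
By Step 1, $\tau_0-\sigma_0=\db\eta_0$ for some $\eta_0\in A^{0,n-1}$.

We claim that $\nabla'\sigma_r$ is $\db$-exact for $0\le r<n$, so that $\db\sigma_{r+1}=-\nabla'\sigma_r$. For $r=0$, the equation $\nabla(F\tau)=0$ gives $\nabla'\tau_0=-\db\tau_1$, and hence
$$\nabla'\sigma_0=\db(\nabla'\eta_0-\tau_1).$$
For $1\le r<n$, induction gives $\db\nabla'\sigma_r=-\nabla'\db\sigma_r=\nabla'^2\sigma_{r-1}=0$. As $\nabla'\sigma_r\in A^{r+1,n-r}$, the claim follows from \eqref{eq:vanish}. Thus $\sigma=\sum\sigma_r$ satisfies $\nabla\sigma=0$.

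The operator $\nabla'$ is an affine function of the exponents $(a,m)$ in \eqref{eq:F}. Consequently,
\begin{equation}\label{eq:size}
\sigma=\sum_\gamma f_{-\gamma}\,p_\gamma(a,m),
\end{equation}
where each $p_\gamma$ is a polynomial of degree at most $n$ whose coefficients are elements of $\bigoplus_rA^{r,n-r}$ not depending on $f$.

\subsubsection*{Step 3 of the proof}
The cocycle $F\tau-\sigma-\nabla\eta_0$ has no component of type $(0,n)$. Suppose a cocycle has no component of type $(j,n-j)$ for $j<r$, where $1\le r<n$. Then its component of type $(r,n-r)$ is $\db$-closed, and so equals $\db\eta_r$ for some $\eta_r\in A^{r,n-1-r}$, by \eqref{eq:vanish}. Subtracting $\nabla\eta_r$ removes this component. In the end we are left with a holomorphic section of $\cV^n$, which is zero by \eqref{eq:vanish}. Hence
$$F\tau-\sigma=\nabla\eta,\qquad \eta\in\bigoplus_{r=0}^{n-1}A^{r,n-1-r}.$$

\subsubsection*{Step 4 of the proof}
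For $r<n$, the pullback of $B+(n-r)Z$ contains every component of $D$. By Remark~\ref{smooth}(iii), the pullback of any element of $A^{r,q}$ is then a section of $\cA^\bullet(\log D)(-D)$. Since $F^{-1}\omega$ is a logarithmic form, Remark~\ref{smooth}(ii) shows that $F^{-1}\omega\wedge\pi^*\eta$ is $C^\infty$ on all of $Y$. On $U$ its differential is
$$(-1)^n\,\omega\wedge d(F^{-1}\eta)=(-1)^n\,\omega\wedge(\tau-F^{-1}\sigma).$$
As $Y$ is compact, Stokes' theorem yields
\begin{equation}\label{eq:pair}
1=\int_U\omega\wedge\tau=\int_U F^{-1}\,\omega\wedge\sigma.
\end{equation}

For any $\psi\in A^{r,n-r}$, the form $\omega\wedge\pi^*\psi$ is $C^\infty$ on $Y$, and so has finite mass. For $r<n$ this follows as above. For $r=n$, only the $(0,n)$-component of $\omega$ contributes, and it has no poles. Substituting \eqref{eq:size} in \eqref{eq:pair} now proves the proposition. \qed

\subsection{Proof of Theorem~\ref{main}}

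Write $g^m=fq$. Then $\Delta(f)$ and $\Delta(q)$ are Minkowski summands of $m\Delta(g)$. After multiplying by monomials and changing the basis of $\Z^n$, we may therefore assume that $f$, $g$ and $q$ involve only $\dim\Delta(g)$ indeterminates. So we take $n=\dim\Delta(g)$, the case $n=0$ being trivial. The coefficients of $f,g,q$ generate a field which embeds in $\C$, so we may take $\K=\C$.

By Remark~\ref{reduce}(ii), it remains to verify \eqref{eq:origin} for $c=n$. If $0\in\Delta(fg^n)$, Proposition~\ref{test} provides a test form $\omega$ for $F=fg^n$. The function $F^{-1}$ is bounded on the compact set $\supp\omega$. By Proposition~\ref{key}, the coefficients $f_{-\gamma}$ with $\gamma\in n\Delta(g)$ cannot all vanish. \qed

\subsection{Some consequences}

In this subsection $\K$ has characteristic $0$. Taking $f=h^N$ and $g=h$ gives \eqref{eq:SF}. For general $f$, the best choice of $g$ is the product $\rad(f)$ of its distinct irreducible factors.

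\begin{cor}\label{terms}
If $\dim\Delta(f)=n$, then
$$|\supp(f)|\ \ge\ \Biggl(1+\frac1n\Bigl(\frac{\Vol\Delta(f)}{\Vol\Delta(\rad f)}\Bigr)^{1/n}\Biggr)^{n}.$$
\end{cor}
\begin{proof}
Put $Q=\Delta(\rad f)$. The polytope $\Delta(f)+nQ$ is covered by $|\supp(f)|$ translates of $nQ$. Now apply the Brunn--Minkowski inequality.
\end{proof}

For fixed $n$, the polynomials of Example~\ref{sharp} show that the order of growth is correct.

For an ordinary polynomial $h\in\K[x_1,\dots,x_n]$, let $\mathfrak m(h)$ be the ideal generated by its monomials. The Brian\c con--Skoda theorem \cite{BS} puts the integral closure of $\mathfrak m(h)^{N+n-1}$ inside $\mathfrak m(h)^N$. It turns out that the monomials surviving in $h^N$ already suffice.

\begin{cor}\label{skoda}
The integral closure of $\mathfrak m(h)^{N+n-1}$ is contained in $\mathfrak m(h^N)$, for every $N\ge1$.
\end{cor}
\begin{proof}
Put $M=N+n-1$. The integral closure is spanned by the $x^\beta$ with $\beta\in M\Delta(h)+\R^n_{\ge0}$. Take $\beta'\le\beta$ minimal in this polyhedron for the coordinatewise order. Then $\beta'\in MP$ for some compact face $P$ of $\Delta(h)+\R^n_{\ge0}$. This $P$ is a face of $\Delta(h)$, of dimension at most $n-1$.

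Let $h_P$ be the sum of the terms of $h$ with exponents in $P$. Then $h_P^N$ is the sum of the terms of $h^N$ with exponents in $NP$. By Theorem~\ref{main}, $\beta'\in\supp(h_P^N)+(n-1)P$, so some monomial of $h^N$ divides $x^\beta$.
\end{proof}

\section{Products of binomials}

Every tropical polynomial divides a product of binomials \cite{IR}. Over a field, such products are special, and for them the level does not depend on the dimension. The reason is that their complements have the simplest possible Hodge structure. This mechanism was used for hyperplane arrangements in \cite{ESV}, and the following lemma goes back to \cite{Loo}.

\begin{lem}\label{pure}
Suppose that $g$, in \S\ref{sec:forms}, is a product of binomials and monomials. Then $H^{n-p}(Y,\Omega_Y^p(\log D))=0$ for all $p<n$.
\end{lem}
\begin{proof}
The set $U$ is the complement in $T$ of finitely many translates of subtori of codimension one. We claim that each $H^k(U)$ is of Hodge type $(k,k)$. This is clear when $U=T$. Otherwise, let $U'$ be the complement of all the translates but one, and let $U''=U'\setminus U$. Then $U''$ is a complement of the same kind in dimension $n-1$. The Gysin sequence
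$$H^k(U')\to H^k(U)\to H^{k-1}(U'')(-1)$$
is an exact sequence of mixed Hodge structures, so the claim follows by induction. By \cite[3.2.13]{Del}, $H^{n-p}(Y,\Omega^p_Y(\log D))$ is the $p$-th graded piece of the Hodge filtration of $H^n(U,\C)$.
\end{proof}

\begin{thm}\label{binom}
Suppose $\K$ has characteristic $0$, and $g\in\sqrt{(f)}$ is a product of binomials and monomials. Then
$$\supp(f)+\Delta(g)=\Delta(f)+\Delta(g).$$
\end{thm}
\begin{proof}
As before, we take $\K=\C$. The substitution in Remark~\ref{reduce}(ii) preserves binomials, so we may assume that $0\in\Delta(F)$, where now $F=fg$. Let $\omega$ be a test form for $F$.

The operator $\nabla^+=F^{-1}\circ d\circ F$ preserves logarithmic forms on $Y$, by Remark~\ref{smooth}(iii), and $\nabla^+(F^{-1}\omega)=0$. We remove the components of $F^{-1}\omega$ of types $(0,n),\dots,(n-1,1)$ in turn, as in Step 3 above, using Lemma~\ref{pure} instead of \eqref{eq:vanish}. This gives
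$$\omega=F\psi+d(F\zeta),$$
where $\zeta$ is a logarithmic form and $\psi\in H^0(Y,\Omega^n_Y(\log D))$. On $X$, the form $\psi$ has at most simple poles along $B\cup Z$. By \eqref{eq:toric}, $\psi=(u/g)\,\Omega$ with $\supp(u)\subseteq\Delta(g)$.

By \eqref{eq:Dplus} and Remark~\ref{smooth}(ii), $F\zeta$ is $C^\infty$ on $\pi^{-1}(T)$. Hence
$$1=\int\omega\wedge\tau=\int fu\,\Omega\wedge\tau=\sum_{\gamma\in\Delta(g)}u_\gamma f_{-\gamma},$$
which proves \eqref{eq:origin} for $c=1$.
\end{proof}

\begin{example}
Let $V=\prod_{i<j}(x_i-x_j)$ be the Vandermonde determinant, whose Newton polytope is the permutohedron $\Pi$. Although powers of $V$ do have missing monomials \cite{LW}, we get
$$\supp(V^N)+\Pi=(N+1)\Pi$$
for all $n$ and $N$.
\end{example}

\section{Full polynomials}

We return to the supertropical setting. Let $\val:\K^\times\to\R$ be a valuation, written as in \cite{IR} so that $\val(a+b)\le\max\{\val(a),\val(b)\}$. The \textbf{tropicalization} $f_\Trop$ of $f$ is the tangible polynomial with coefficients $\val(f_\alpha)$. We treat it as a formal polynomial, and not as a function.

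\begin{defn}
Let $H$ be a supertropical polynomial, and let $a_\gamma\in\R$ be the $\nu$-values of its coefficients, i.e., their values once we forget which of them are ghosts. For $w\in\R^n$, let $S_w(H)$ be the set of exponents at which $a_\gamma+\langle w,\gamma\rangle$ is maximal. Its convex hull is the \textbf{cell} $C_w(H)$.

The \textbf{roof} of $H$ is the least concave function on $\Delta(H)$ which is at least $a_\gamma$ at each exponent $\gamma$. The \textbf{full closure} $\widetilde H$ has a monomial at each lattice point of $\Delta(H)$, with $\nu$-value given by the roof; the monomials interpolated between the vertices of the cells are ghosts. We call $H$ \textbf{$\nu$-full} if it agrees with $\widetilde H$ in $\nu$-value, coefficient by coefficient.
\end{defn}

\begin{rem}\label{cells}
The cells cover $\Delta(H)$, and $C_w(H\odot H')=C_w(H)+C_w(H')$. The sets $S_w(H)$ make up the exponents of the essential and quasi-essential monomials, in the terminology of \cite{IR}. Also $S_w(\widetilde H)=C_w(H)\cap\Z^n$, and $H$ is $\nu$-full precisely when each lattice point of $\Delta(H)$ lies in some $S_w(H)$.
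\end{rem}

\begin{thm}\label{trop}
Suppose the residue field of $\K$ has characteristic $0$, and $g\in\sqrt{(f)}$. Then
\begin{equation}\label{eq:cell}
S_w(f_\Trop)+nC_w(g_\Trop)=C_w(f_\Trop)+nC_w(g_\Trop)
\end{equation}
for every $w\in\R^n$, and the supertropical polynomial $f_\Trop\odot\widetilde{g_\Trop^{\,n}}$ is $\nu$-full. When $g$ is a product of binomials, both assertions hold with the multiplier and the exponent $n$ replaced by $1$.
\end{thm}
\begin{proof}
Extending $\K$, we may assume that $\val$ is onto. Rescaling the indeterminates, we may assume that $w=0$. Rescaling $f$ and $g$, we may assume that the largest value of a coefficient of each is $0$. Write $g^m=fq$. By Gauss' lemma the same normalization holds for $q$, so $\bar g^m=\bar f\bar q$ over the residue field. Now $\supp(\bar f)=S_w(f_\Trop)$ and $\Delta(\bar g)=C_w(g_\Trop)$, so \eqref{eq:cell} is Theorem~\ref{main} for $\bar f$ and $\bar g$.

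Put $H=\widetilde{g_\Trop^{\,n}}$, and let $\beta$ be a lattice point of $\Delta(f_\Trop\odot H)$. By Remark~\ref{cells} and \eqref{eq:cell}, there is $w$ such that $\beta=\alpha+\gamma$ with $\alpha\in S_w(f_\Trop)$ and $\gamma\in nC_w(g_\Trop)$. Since $\gamma$ is a lattice point, $\gamma\in S_w(H)$. Hence $\beta\in S_w(f_\Trop\odot H)$.

If $g$ is a product of binomials, then $\bar g$ is a product of binomials and monomials, and we use Theorem~\ref{binom} instead.
\end{proof}

\begin{example}
Comparing volumes in \eqref{eq:cell}, we see that each cell of $(h^N)_\Trop$ of dimension $d\ge1$ carries at least $(1+N/d)^d$ essential or quasi-essential monomials. The hypothesis on the residue field is needed. For the $p$-adic valuation on $\mathbb Q$ and $N$ a power of $p$, only two monomials of $(1+x)^N$ lie on the roof.
\end{example}

\section{The Archimedean roof}\label{sec:arch}

Theorem~\ref{trop} says that the coefficients of $h^N$ reach the roof in every window of a fixed size. We now prove the analogous statement for the usual absolute value. Here the roof has to be described topologically.

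\begin{defn}
Let $h$ be a complex polynomial, and let $\beta\in\Delta(h)$. Define
$$\rho(h,\beta)=\inf_\Gamma\ \max_{x\in\Gamma}\ \frac{|h(x)|}{|x_1|^{\beta_1}\cdots|x_n|^{\beta_n}},$$
where $\Gamma$ runs over the piecewise smooth $n$-cycles in $T$ whose class in $H_n(T,\C)$ is nonzero. Let $M_N(h,\beta)$ be the largest absolute value of a coefficient of $h^N$ whose exponent lies in the \textbf{window} $(N+n)\beta-n\Delta(h)$.
\end{defn}

The window contains $N\beta$, and its size does not depend on $N$.

\begin{thm}\label{arch}
For every complex polynomial $h$ and every rational point $\beta\in\Delta(h)$,
$$\lim_{N\to\infty}M_N(h,\beta)^{1/N}=\rho(h,\beta)>0.$$
\end{thm}
\begin{proof}
Take $m$ with $m\beta\in\Z^n$, and replace the pair $(h,\beta)$ by $\bigl(x^{-m\beta}h(x_1^m,\dots,x_n^m),\,0\bigr)$. This does not change $M_N$. Nor does it change $\rho$, since images and preimages under the finite covering $T\to T$ preserve nonzero classes. So we assume that $\beta=0$.

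For $\Gamma$ as above, the coefficient of $x^\alpha$ in $h^N$ is $\int_\Gamma h^Nx^{-\alpha}\Omega\big/\int_\Gamma\Omega$. The window is now the fixed set $-n\Delta(h)$, so $\limsup M_N^{1/N}\le\rho$.

For the lower bound, take $g=h$ in \S\ref{sec:forms}, and choose $Y$ so that $h$ extends to a morphism $Y\to\mathbb P^1$. The polynomials $F=h^{N+n}$ all have $D_+=h^{-1}(0)$, and hence the same test forms, while $e(F)=O(N)$. So Proposition~\ref{key} gives
\begin{equation}\label{eq:liminf}
\liminf M_N^{1/N}\ \ge\ \inf_{\supp\omega}|h|
\end{equation}
for every test form $\omega$. By Proposition~\ref{test} a test form exists, and the right side is positive. Thus $\rho>0$. It remains to find, for each $0<R<\rho$, a test form supported in $Y_R=\{y\in Y:|h(y)|>R\}$.

The form $\Omega$ has zero integral over every $n$-cycle in $\{x\in T:|h(x)|<\rho\}$. By de Rham's theorem, $\Omega=d\xi$ on this open set. Take $R<R_1<R_2<\rho$, and a smooth function $\chi$ of $|h|$ which is $1$ for $|h|\le R_1$ and $0$ for $|h|\ge R_2$. Then $\omega_0=\Omega-d(\chi\xi)$ is a closed $C^\infty$ form on $T$. It vanishes where $|h|<R_1$, and $\int\omega_0\wedge\tau=1$.

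We still have to make $\omega_0$ logarithmic. Let $j:U\to Y$ be the inclusion, and $\cA^\bullet_U$ the $C^\infty$ de Rham complex of $U$. The inclusion $\cA^\bullet(\log D)\subseteq j_*\cA_U^\bullet$ is a quasi-isomorphism, by \cite[3.1.8]{Del} and Remark~\ref{smooth}(i). Both complexes consist of fine sheaves, so their sections with compact support in $Y_R$ have the same cohomology. Now $\omega_0$ is such a section of $j_*\cA^n_U$. Hence there is a closed logarithmic form
$$\omega=\omega_0+d\zeta$$
with compact support in $Y_R$, where $\zeta$ is $C^\infty$ on $U$ and vanishes for $|h|\le R$. The form $\zeta$ extends by zero to $T$, so $\int\omega\wedge\tau=1$. Thus $\omega$ is a test form, and \eqref{eq:liminf} gives $\liminf M_N^{1/N}\ge R$.
\end{proof}

\begin{rem}
When the coefficients of $h$ form a probability distribution, this recovers the local form of Cram\'er's large deviation theorem in rational directions. Theorem~\ref{arch} thus extends that statement to finitely supported complex measures on $\Z^n$. Some window is necessary, since the constant term of $(x+x^{-1})^N$ vanishes for all odd $N$. We have not treated irrational $\beta$.
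\end{rem}

\section{Sums of polynomials}

So far the ghosts have come from multiplication. Those coming from addition can be handled by combining Theorem~\ref{main} with the Wronskian argument of Brownawell and Masser \cite{BM}. By itself, that argument compares the Newton polytope of each summand with the Newton polytope of the sum. We now can compare it with the \emph{support} of the sum.

\begin{thm}\label{abc}
Suppose $\K$ has characteristic $0$, and $f=f_1+\dots+f_r$, where the $f_j$ are linearly independent over $\K$ and each divides a power of $g$. Put $c=(n+1)\binom r2+n$. Then there is a point $q\in c\Delta(g)$ such that
$$\Delta(f_1)\cup\dots\cup\Delta(f_r)\ \subseteq\ \supp(f)+c\Delta(g)-q.$$
In particular, each point of each $\Delta(f_j)$ lies within distance $c\cdot\operatorname{diam}\Delta(g)$ of an exponent of $f$.
\end{thm}
\begin{proof}
Put $Q=\Delta(g)$ and $m=\binom r2$. Choose $w\in\Z^n$ such that $\langle w,\cdot\rangle$ is injective on $\bigcup_j\supp(f_j)$, and let $\theta=\sum w_i\theta_i$. Define $u_{ij}=g^i\,\theta^if_j/f_j$ for $0\le i<r$. Then $u_{0j}=1$ and
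$$u_{i+1,j}=g\,\theta u_{ij}+u_{ij}\,(g\,\theta f_j/f_j-i\,\theta g).$$
By Lemma~\ref{logder}, $u_{ij}$ is a polynomial with support in $iQ$. So $W=\det(u_{ij})$ has support in $mQ$.

We check that $W\ne0$. The span of the $f_j$ has a basis with distinct $w$-leading exponents $\alpha_j$. The Wronskian of this basis has a leading coefficient which is a nonzero multiple of the Vandermonde determinant of the distinct integers $\langle w,\alpha_j\rangle$. Hence $\det(\theta^if_j)\ne0$, and so $W\ne0$.

Apply Cramer's rule to the system $g^i\theta^if=\sum_ju_{ij}f_j$. It gives $Wf_j=\sum_i v_{ij}\,\theta^if$, where each $v_{ij}$ is $g^i$ times a cofactor, and so has support in $mQ$. Therefore
$$\supp(Wf_j)\subseteq\supp(f)+mQ.$$
On the other hand, $Wf_j$ divides a power of $Wg$. By Theorem~\ref{main},
$$\Delta(f_j)+(n+1)\Delta(W)+nQ=\supp(Wf_j)+n\Delta(W)+nQ\ \subseteq\ \supp(f)+cQ.$$
Any point $q$ of $(n+1)\Delta(W)+nQ\subseteq cQ$ has the required property.
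\end{proof}

\begin{example}
Fix polynomials $h_1,\dots,h_r$, and take $g=h_1\cdots h_r$. Whenever $h_1^N,\dots,h_r^N$ are linearly independent, the support of $h_1^N+\dots+h_r^N$ lies within Hausdorff distance $c\cdot\operatorname{diam}\Delta(g)$ of the union of the polytopes $N\Delta(h_j)$. This distance does not depend on $N$. Up to this error, the support is the one obtained by adding the full closures in the supertropical semiring and letting no ghost vanish.
\end{example}

\begin{thebibliography}{99}

\bibitem{AS} A. Adolphson and S. Sperber, \emph{On twisted de Rham cohomology}, Nagoya Math. J. 146 (1997).

\bibitem{ABG} M. F. Atiyah, R. Bott, and L. G\aa rding, \emph{Lacunas for hyperbolic differential operators with constant coefficients II}, Acta Math. 131 (1973).

\bibitem{Bat} V. Batyrev, \emph{Variations of the mixed Hodge structure of affine hypersurfaces in algebraic tori}, Duke Math. J. 69 (1993).

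\bibitem{BS} J. Brian\c con and H. Skoda, \emph{Sur la cl\^oture int\'egrale d'un id\'eal de germes de fonctions holomorphes en un point de $\C^n$}, C. R. Acad. Sci. Paris S\'er. A 278 (1974).

\bibitem{BM} W. D. Brownawell and D. W. Masser, \emph{Vanishing sums in function fields}, Math. Proc. Cambridge Philos. Soc. 100 (1986).

\bibitem{Del} P. Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES 40 (1971).

\bibitem{DD} P. Deligne and A. Dimca, \emph{Filtrations de Hodge et par l'ordre du p\^ole pour les hypersurfaces singuli\`eres}, Ann. Sci. \'Ecole Norm. Sup. 23 (1990).

\bibitem{DvdK} J. J. Duistermaat and W. van der Kallen, \emph{Constant terms in powers of a Laurent polynomial}, Indag. Math. 9 (1998).

\bibitem{ErSV} D. Erman, G. G. Smith, and A. V\'arilly-Alvarado, \emph{Laurent polynomials and Eulerian numbers}, arXiv:0908.2609.

\bibitem{ESV} H. Esnault, V. Schechtman, and E. Viehweg, \emph{Cohomology of local systems on the complement of hyperplanes}, Invent. Math. 109 (1992).

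\bibitem{EV} H. Esnault and E. Viehweg, \emph{Logarithmic de Rham complexes and vanishing theorems}, Invent. Math. 86 (1986).

\bibitem{EWZ} A. van den Essen, R. Willems, and W. Zhao, \emph{Some results on the vanishing conjecture of differential operators with constant coefficients}, arXiv:0903.1478.

\bibitem{Ful} W. Fulton, \emph{Introduction to Toric Varieties}, Princeton University Press, 1993.

\bibitem{Haj} G. Haj\'os, \emph{Solution of Problem 41}, Mat. Lapok 4 (1953).

\bibitem{IR} Z. Izhakian and L. Rowen, \emph{Supertropical algebra}, Adv. Math. 225 (2010); arXiv:0806.1171.

\bibitem{LW} T. Le and M. Weber, \emph{Powers of the Vandermonde determinant are eventually non-SNP}, arXiv:2607.23828.

\bibitem{Loo} E. Looijenga, \emph{Cohomology of $\mathcal M_3$ and $\mathcal M_3^1$}, Contemp. Math. 150 (1993).

\bibitem{PWM} R. Pemantle, M. C. Wilson, and S. Melczer, \emph{Analytic Combinatorics in Several Variables}, 2nd ed., Cambridge University Press, 2024.

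\bibitem{Starr} R. M. Starr, \emph{Quasi-equilibria in markets with non-convex preferences}, Econometrica 37 (1969).

\bibitem{Stu} B. Sturmfels, \emph{Solving Systems of Polynomial Equations}, CBMS Regional Conference Series 97, Amer. Math. Soc., 2002.

\end{thebibliography}

\end{document}
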